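\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Kac}{\mathrm{Kac}}
\newcommand{\msI}{\mathscr{I}}
\newcommand{\msU}{\mathscr{U}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\Gsp}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Existence of relatively invariant integrals on coideals}
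\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mcO_q(G)$ be the $q$-deformation of a compact connected Lie group. We prove that the stabilizer coideal of every unital right coideal $*$-subalgebra of $\mcO_q(G)$ carries a tracial relatively invariant integral. We compute this integral in terms of a Levi subgroup attached to the coideal, and show that an invariant integral exists only for the coideals coming from quantum subgroups. Relatively invariant integrals are also shown to exist for all coideals of a coamenable compact quantum group whose maximal Kac subgroup is classical. Finally, we construct coideals without any relatively invariant integral, one of them in a coamenable compact quantum group. This settles a problem left open by De Commer and Dzokou Talla.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be the Hopf $*$-algebra of a compact quantum group, and let $B\subseteq A$ be a unital right coideal $*$-subalgebra, which we call simply a \emph{coideal}. It describes a quantum homogeneous space with a base point. The stabilizer of this point need not be a quantum subgroup, but it always has a convolution algebra $\mcI$, the \emph{stabilizer coideal}. This is a direct sum of matrix algebras on which $A$ acts from the right. A positive functional on $\mcI$ which transforms under this action by a character $g$ of $A$ is, after normalization, called a \emph{$g$-invariant} or \emph{relatively invariant integral}.

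For $g=1$, such an integral exists precisely when $B$ is stable under the square of the antipode \cite{Tom07,KK17,Chi18}, which fails already for generic Podle\'s spheres. De Commer and Dzokou Talla proved in \cite{DCDz24} that a relatively invariant functional exists if and only if a certain character of $B$ extends to $A$. They verified this for co-Gelfand pairs, a class containing the quantum symmetric spaces, and used the integral to construct the regular representation of the Drinfeld double coideal, which quantizes a real semisimple Lie group (see also \cite{DC24}). They left open whether the character always extends. Relative invariance has since been studied for general quantum group actions \cite{Kra26}, but we know of no further progress on this existence problem.

We show that for the Drinfeld--Jimbo deformations $A=\mcO_q(G)$ \emph{no hypothesis on $B$ is needed}. Each coideal determines a set $X$ of simple roots, and $\mcI$ has a tracial $K_{-2\rho_X}$-invariant integral, where $2\rho_X$ is the sum of the positive roots spanned by $X$. None of these finitely many characters can be dispensed with. The result is of the kind suggested by Karolinsky's classification of Poisson homogeneous spaces \cite{Kar96}, but no classification of coideals enters the proof. We use instead an extremal argument modelled on Kempf's optimal destabilization \cite{Kem78}. Along the way we show that every idempotent state on $\mcO_q(G)$ is the Haar state of a quantum subgroup, as was proved by Franz, Skalski and Tomatsu for $U_q(2)$, $SU_q(2)$ and $SO_q(3)$ \cite{FST13}. Related results on induction from the maximal torus were obtained by Hoshino \cite{Hos23}.

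We then turn to general coamenable $A$. The maximal Kac subgroup is known to govern Poisson boundaries and dimension-preserving fiber functors in this setting \cite{Tom07,NY16}. We prove that the character in the criterion of \cite{DCDz24} always descends to this subgroup. If the subgroup is classical, it follows that every coideal has a relatively invariant integral. In general, however, the problem has a negative answer. It is negative already for a crossed product of $\mcO_q(SU(2)\times SU(2))$ by $\Z/2\Z$, and for free unitary quantum groups even the descent can fail. We do not obtain a characterization of all $A$ for which every coideal has a relatively invariant integral.

The paper has four sections. In the \emph{first section}, we recall the criterion of \cite{DCDz24} and express it through a grading of $B$. In the \emph{second section}, we prove the main theorem, concerning $\mcO_q(G)$. In the \emph{third section}, we treat coamenable quantum groups. The \emph{fourth section} contains the examples and counterexamples.

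\section{The modular grading of a coideal}

\subsection{CQG Hopf $*$-algebras and their coideals}

Our conventions are those of \cite[Section 1]{DCDz24}, where the facts in this subsection can be found. Let $A$ be a CQG Hopf $*$-algebra with counit $\varepsilon$, antipode $S_A$ and invariant state $\Phi_A$. Its linear dual is the $*$-algebra $\msU=\prod_\alpha\End(\Hsp_\alpha)$, and the characters of $A$ are the grouplike elements of $\msU$. A finite-dimensional unitary comodule gives an \emph{admissible representation} $(\Hsp_\pi,\pi)$ of $\msU$. Its matrix coefficients $\pi(\xi,\eta)\in A$ are defined by $x(\pi(\xi,\eta))=\langle\xi,x\eta\rangle$ for $x\in\msU$.

We write $Q$ for the positive grouplike element denoted $\delta_A^{1/2}$ in \cite{DCDz24}. With $\dim_q\alpha=\Tr\pi_\alpha(Q^{\pm1})$, irreducible representations satisfy
\begin{equation}\label{EqPW}
\Phi_A\big(\pi_\alpha(\xi,\eta)\pi_\gamma(\xi',\eta')^*\big)=\delta_{\alpha,\gamma}\frac{\langle\xi,\xi'\rangle\langle\eta',Q^{-1}\eta\rangle}{\dim_q\alpha}.
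\end{equation}
The modular automorphism $\sigma_A$, defined by $\Phi_A(ab)=\Phi_A(b\sigma_A(a))$, and the square of the antipode are
\begin{equation}\label{EqSig}
\sigma_A(\pi(\xi,\eta))=\pi(Q^{-1}\xi,Q^{-1}\eta),\qquad S_A^2(\pi(\xi,\eta))=\pi(Q^{-1}\xi,Q\eta).
\end{equation}
The dual representation $\overline\pi$ acts on $\Hsp_\pi^*$. Putting $J\xi=(Q^{1/2}\xi)^*$, we have $\pi(\xi,\eta)^*=\overline\pi(J\xi,(Q^{-1/2}\eta)^*)$. For an orthonormal basis $(e_i)$, the vector
\[
t_\pi=\sum_i Je_i\otimes e_i\in\Hsp_{\overline\pi}\otimes\Hsp_\pi
\]
is invariant, and it spans the invariant vectors if $\pi$ is irreducible. A grouplike element $k$ commutes with $Q$ and satisfies $kJ=J(k^*)^{-1}$.

Let $B\subseteq A$ be a coideal. Put $B_+=B\cap\Ker\varepsilon$ and $C=A/AB_+$. The dual of the coalgebra $C$ is a $*$-subalgebra $\msI=\prod_\beta\End(\Gsp_\beta)$ of $\msU$, and $\mcI=\bigoplus_\beta\End(\Gsp_\beta)$. Let $\Phi_C\in\mcI$ be the orthogonal projection onto the vectors on which $\msI$ acts by the counit. We call these vectors \emph{fixed}, and write
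\[
\mcF_\pi=\Phi_C\Hsp_\pi=\{v\in\Hsp_\pi\mid \pi(v,\eta)\in B\textrm{ for all }\eta\}.
\]
The elements $\pi(v,\eta)$ with $v$ fixed span $B$, and $E_B=(\Phi_C\otimes\id)\Delta$ is a right $B$-linear projection of $A$ onto $B$. Moreover,
\begin{equation}\label{EqFix}
J\mcF_\pi=\mcF_{\overline\pi},\qquad \Phi_C(\xi\otimes v)=\Phi_C\xi\otimes v\quad(\xi\in\Hsp_{\pi'},\ v\in\mcF_\pi),\qquad \mcI=\Phi_C\lhd A,
\end{equation}
where $(x\lhd a)(b)=x(ab)$. The coideal is of \emph{quotient type} if $C$ is a quotient Hopf $*$-algebra of $A$.

A functional $\psi$ on $\mcI$ is \emph{$g$-invariant} if $\psi(x\lhd a)=g(a)\psi(x)$ for all $x\in\mcI$ and $a\in A$. For $\psi\neq0$ this forces $g$ to be a character. If in addition $\psi$ is positive and $\psi(\Phi_C)=1$, it is a \emph{$g$-invariant integral}.

Finally, put $Q_B=\Phi_CQ\Phi_C$. The restriction of $\Phi_A$ to $B$ has a modular automorphism $\sigma_B$, and by \cite[Lemma 1.4]{DCDz24}
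\begin{equation}\label{EqSigB}
\sigma_B^{-1}(\pi(v,\eta))=\pi(Q_Bv,Q\eta),\qquad v\in\mcF_\pi.
\end{equation}

\begin{Theorem}[{\cite[Theorem 1.12]{DCDz24}}]\label{TheoCrit}
Let $g$ be a character of $A$. There is a non-zero $g$-invariant functional on $\mcI$ if and only if $g$ agrees with $\varepsilon\circ\sigma_A\circ\sigma_B^{-1}$ on $B$. Such a functional is a multiple of $\Phi_C\lhd a\mapsto g(a)$, and the latter is an integral if $g$ is positive in $\msU$.
\end{Theorem}

\subsection{The modular grading}

Define $\theta:B\to B$ by $\theta(\pi(v,\eta))=\pi(Q_Bv,\eta)$. This is the composite of the commuting automorphisms $\sigma_B^{-1}$ and $(\id\otimes Q^{-1})\Delta$ of $B$, each of which is conjugated to its inverse by the involution. Hence the eigenspaces $B^c$ of $\theta$ satisfy
\[
B=\bigoplus_{c>0}B^c,\qquad B^cB^{c'}\subseteq B^{cc'},\qquad (B^c)^*=B^{1/c},\qquad \Delta(B^c)\subseteq B^c\otimes A.
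\]
Correspondingly, the eigenspaces $\mcF^c_\pi\subseteq\mcF_\pi$ of $Q_B$ are preserved by intertwiners and satisfy
\begin{equation}\label{EqGrad}
\mcF^c_\pi\otimes\mcF^{c'}_{\pi'}\subseteq\mcF^{cc'}_{\pi\otimes\pi'},\qquad J\mcF^c_\pi=\mcF^{1/c}_{\overline\pi}.
\end{equation}
We call $\chi_B=\varepsilon\circ\theta$ the \emph{modular character} of $B$.

\begin{Prop}\label{PropCrit}
For a character $g$ of $A$, the following are equivalent.
\begin{enumerate}
\item There is a non-zero $g$-invariant functional on $\mcI$.
\item The character $gQ$ extends $\chi_B$.
\item $gQ\Phi_C=Q_B$.
\end{enumerate}
If they hold, then $\mcI$ has a $|g|$-invariant integral.
\end{Prop}

\begin{proof}
Put $h=gQ$. By Theorem \ref{TheoCrit}, \eqref{EqSig} and \eqref{EqSigB}, both (1) and (2) say that $h^*v=Q_Bv$ for all fixed $v$. If a grouplike element $k$ acts as $Q_B$ on all fixed vectors, then so does $k^*$, because
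\[
J(k^*)^{-1}v=kJv=Q_BJv=JQ_B^{-1}v
\]
by \eqref{EqGrad}. This gives the equivalence with (3). It also shows that $h^*h$ acts as $Q_B^2$ on fixed vectors. So the positive grouplike element $|h|=|g|Q$ acts on them as $Q_B$, and Theorem \ref{TheoCrit} applies to $|g|$.
\end{proof}

Thus a relatively invariant integral exists as soon as a non-zero relatively invariant functional does. For $g=1$, condition (3) says that $Q$ preserves the spaces $\mcF_\pi$, that is, $S_A^2(B)=B$.

Let $\pi$ be an admissible representation and let $M=\End_{\msI}(\Hsp_\pi)$. For $y\in\End(\Hsp_\pi)$ put $\widehat y=(1\otimes y)t_\pi$, so that $\langle\widehat x,\widehat y\rangle=\Tr(Qx^*y)$. By Frobenius reciprocity, $y\mapsto\widehat y$ maps $M$ onto $\mcF_{\overline\pi\otimes\pi}$. Let $D\in M$ be the positive invertible element with $\Tr(Dy)=\Tr(Qy)$ for all $y\in M$.

\begin{Lem}\label{LemInner}
For $y\in M$ we have $Q_B\widehat y=\widehat{DyD^{-1}}$. In particular, $\Tr(y)=0$ if $\widehat y\in\mcF^c_{\overline\pi\otimes\pi}$ with $c\neq1$.
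\end{Lem}

\begin{proof}
Since $t_\pi$ is invariant, $Q\widehat y=\widehat{QyQ^{-1}}$. So for $x,y\in M$,
\[
\langle\widehat x,Q\widehat y\rangle=\Tr(Qyx^*)=\Tr(Dyx^*)=\Tr(Dx^*DyD^{-1})=\langle\widehat x,\widehat{DyD^{-1}}\rangle.\qedhere
\]
\end{proof}

The next statement is an explicit form of \cite[Corollary 1.18]{DCDz24}.

\begin{Cor}\label{CorWeights}
Assume $Q_B=\Phi_C$. Then $\mu_\beta=\Tr(\iota^*Q\iota)$ has the same value for all isometric $\msI$-intertwiners $\iota$ from $\Gsp_\beta$ into admissible representations, and $\psi=\sum_\beta\mu_\beta\Tr_\beta$ is a $Q^{-1}$-invariant integral.
\end{Cor}

\begin{proof}
By Lemma \ref{LemInner}, $D$ is central, so $\Tr(Q\,\cdot\,)$ is a trace on $M$ for every $\pi$. Taking direct sums, we get the first claim. Decompose $\Hsp_\pi$ by means of isometric $\msI$-intertwiners $\iota_{\beta,k}:\Gsp_\beta\to\Hsp_\pi$ with orthogonal ranges. By Frobenius reciprocity and the trace property, the vectors $t_{\beta,k}=(1\otimes\iota_{\beta,k}^*)t_\pi$ form an orthogonal basis of the fixed vectors in $\Hsp_{\overline\pi}\otimes\Gsp_\beta$, with $\|t_{\beta,k}\|^2=\mu_\beta$. Hence
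\[
(\overline\pi\otimes\psi)\Delta(\Phi_C)=\sum_{\beta,k}(\id\otimes\Tr)(t_{\beta,k}t_{\beta,k}^*)=(\id\otimes\Tr)(t_\pi t_\pi^*)=\overline\pi(Q^{-1}).
\]
This says that $\psi(\Phi_C\lhd a)=Q^{-1}(a)$ for all $a\in A$, and \eqref{EqFix} gives the invariance.
\end{proof}

\section{Relatively invariant integrals for coideals of $\mcO_q(G)$}

\subsection{The Levi subgroup of a coideal}

Let $0<q<1$. Let $G$ be a compact connected Lie group with maximal torus $T$, weight lattice $P=\widehat T$, simple roots $\Pi$, dominant weights $P^+$ and Weyl group $W$. Fix a $W$-invariant inner product on $P\otimes\R$ which is rational on $P$. In this section $A=\mcO_q(G)$, the Hopf $*$-algebra of matrix coefficients of the finite-dimensional type $1$ unitary $U_q(\mathfrak g)$-modules with weights in $P$. The element $K_\mu\in\msU$ acts by $q^{(\mu,\nu)}$ on the weight space $\Hsp[\nu]$, and for $\alpha\in\Pi$
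\[
\Delta(E_\alpha)=E_\alpha\otimes1+K_\alpha\otimes E_\alpha,\qquad E_\alpha^*=F_\alpha K_\alpha.
\]
Then $Q=K_{2\rho}$, with $2\rho$ the sum of the positive roots. For $\lambda\in P^+$, we write $(V_\lambda,\pi_\lambda)$ for the irreducible representation with unit highest weight vector $\eta_\lambda$, and $\mcF_\lambda$ for its fixed vectors. Recall that $A$ is a domain, that it is coamenable, and that its characters form the group $\mathrm{Hom}(P,\C^\times)$ \cite{Jos95,BG02,NT13}.

For $X\subseteq\Pi$, let $L_X\supseteq T$ be the Levi subgroup with simple roots $X$, and let $2\rho_X$ be the sum of its positive roots. Restriction is a surjective Hopf $*$-algebra map $r_X:\mcO_q(G)\to\mcO_q(L_X)$. It identifies the dual of $\mcO_q(L_X)$ with a subalgebra $\msU_X\subseteq\msU$. Let $\mcO_q(L_X\backslash G)$ be the coideal whose fixed vectors are the $\msU_X$-invariant ones. For $L_\emptyset=T$, these are the vectors of weight zero.

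For a coideal $B$, let $P_B$ be the set of weights at which some fixed vector has a non-zero component. Our main result is as follows.

\begin{Theorem}\label{TheoMain}
Let $B\subseteq\mcO_q(G)$ be any coideal. There is a unique $X\subseteq\Pi$ such that
\[
B\cap\mcO_q(T\backslash G)=\mcO_q(L_X\backslash G),
\]
and the following hold.
\begin{enumerate}
\item We have $\msI\subseteq\msU_X$ and $\Phi_CK_{2\rho_X}\Phi_C=\Phi_C$.
\item The stabilizer coideal $\mcI$ has the tracial $K_{-2\rho_X}$-invariant integral
\[
\psi=\sum_\beta\Tr(\iota_\beta^*K_{2\rho_X}\iota_\beta)\Tr_\beta,
\]
where $\iota_\beta$ is any isometric $\msI$-intertwiner from $\Gsp_\beta$ into an admissible representation.
\item For a character $g$, a non-zero $g$-invariant functional on $\mcI$ exists if and only if $g(\nu)=q^{-(2\rho_X,\nu)}$ for all $\nu\in P_B$.
\item An invariant integral on $\mcI$ exists if and only if $B$ is of quotient type.
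\end{enumerate}
\end{Theorem}

The constructions of \cite[Section 2.1]{DCDz24} therefore apply to all coideals of $\mcO_q(G)$. Put $z=K_{2\rho-2\rho_X}$. As $z$ is central in $\msU_X$, part (1) gives
\begin{equation}\label{EqQB}
Q_B=z\Phi_C.
\end{equation}
Substituting this in \cite[Proposition 2.2 and Theorem 2.4]{DCDz24}, we obtain the following.

\begin{Cor}
For every coideal $B\subseteq\mcO_q(G)$, the Drinfeld double coideal $\mcD(B,\mcI)$ has the positive $K_{-2\rho_X}$-invariant functional $yb\mapsto\psi(y)\Phi_A(b)$, and an associated regular representation on $L^2(B)\otimes L^2(\mcI)$. The modular automorphism of this functional is $y\,\pi(v,\eta)\mapsto y\,\pi(z^{-1}v,z^{-1}\eta)$. In particular, the functional is a trace if $B\cap\mcO_q(T\backslash G)=\C$.
\end{Cor}

The proof of the theorem has two parts. We first determine the $S_A^2$-invariant coideals, which produces the set $X$. We then show that the modular grading becomes trivial after passing to $L_X$. The passage is described by the following lemma.

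\begin{Lem}\label{LemLevi}
For $X\subseteq\Pi$, the conditions $\Phi_C\in\msU_X$, $\msI\subseteq\msU_X$ and $B\supseteq\mcO_q(L_X\backslash G)$ are equivalent. If they hold, the coideal $r_X(B)\subseteq\mcO_q(L_X)$ has the same $C$, $\msI$, $\mcI$ and $\Phi_C$ as $B$, and $x\lhd a=x\lhd r_X(a)$ for $x\in\mcI$.
\end{Lem}

\begin{proof}
The space $\msU_X=(\Ker r_X)^\perp$ is closed under pointwise limits and stable under $\lhd$, while $\Phi_C\lhd A$ is dense in $\msI$. So the first two conditions are equivalent, and they clearly imply the third. The coideal $\mcO_q(L_X\backslash G)$ itself satisfies the first condition, its projection being the invariant state of $\mcO_q(L_X)$. Since $\msI$ decreases as $B$ increases, the third condition implies the second. Finally, the second condition means that $\Ker r_X\subseteq AB_+$, which gives the remaining claims.
\end{proof}

\subsection{Coideals invariant under the antipode squared}

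Suppose for the moment that $G$ is simply connected and semisimple. We need Soibelman's theory of $*$-representations of the algebra $A$, on separable Hilbert spaces. Write $\varpi*\varpi'=(\varpi\otimes\varpi')\Delta$. Call a $*$-representation \emph{toral} if it factors through $\mcO(T)$. Examples are the representation $m_T$ by multiplication on $L^2(T)$ and, for a root $\alpha$, the representation $m_\alpha$ by multiplication on the $L^2$-space of the coroot circle $\alpha^\vee(U(1))\subseteq T$. Each $\alpha\in\Pi$ gives a $*$-representation $\varpi_\alpha$ on $\ell^2(\mathbb N)$ through the corresponding copy of quantum $SU(2)$. We use the following facts, for which see \cite{KS98,NT12}, and \cite{RY01} for the last one.

\begin{itemize}
\item[(R1)] For a reduced expression $x=s_{\alpha_1}\cdots s_{\alpha_k}$, the class of $\varpi_x=\varpi_{\alpha_1}*\cdots*\varpi_{\alpha_k}$ depends only on $x\in W$. The C$^*$-envelope of $A$ is of type I, and the $\varpi_x*t$ with $x\in W$ and $t\in T$ list its irreducible representations without repetition. Hence every $*$-representation is a direct sum over $x\in W$ of pairwise disjoint ones of the form $\varpi_x*\tau_x$, with $\tau_x$ toral. Representations of the latter form are said to be of \emph{type $x$}.
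\item[(R2)] For $\alpha\in\Pi$ and toral $\tau$, we have $\tau*\varpi_\alpha\cong\varpi_\alpha*s_\alpha(\tau)$ and $\varpi_\alpha*\varpi_\alpha\cong\varpi_\alpha*m_\alpha$.
\item[(R3)] For the longest element $w_0$, the representation $\varpi_{w_0}*m_T$ is quasi-equivalent to the GNS representation of $\Phi_A$.
\end{itemize}

\begin{Lem}\label{LemIdem}
Let $G$ be simply connected and semisimple. If $S_A^2(B)=B$ and $\Phi_C\notin\msU_Y$ for all $Y\subsetneq\Pi$, then $B=\C$.
\end{Lem}

\begin{proof}
Since $Q$ preserves the fixed vectors, $B$ is stable under the modular group of $\Phi_A$. By Takesaki's theorem there is a $\Phi_A$-preserving conditional expectation onto the weak closure of $B$. It extends $E_B$, because $\Phi_A(E_B(a)b)=\Phi_A(ab)$ for $b\in B$. By coamenability $\varepsilon$ is a state on the reduced C$^*$-algebra of $A$. So $\Phi_C=\varepsilon\circ E_B$ is a state, and it is idempotent for the convolution product.

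By (R1), $\Phi_C$ is uniquely a sum of positive vector functionals $\phi_x$ of representations of type $x$. Put $p_x=\phi_x(1)$. By (R2), if $\varpi$ has type $x$, then $\varpi*\varpi_\alpha$ has type $xs_\alpha$ when $\ell(xs_\alpha)>\ell(x)$, and type $x$ otherwise. So the product of representations of types $x$ and $y$ has a type $x\star y$ which depends only on $x$ and $y$. We have $\ell(x\star y)\geq\ell(x)$, with equality only if $\ell(xs_\alpha)<\ell(x)$ for all $s_\alpha$ in a reduced expression of $y$. Idempotence gives $p_w=\sum_{x\star y=w}p_xp_y$, and therefore
\[
\sum_{x,y}p_xp_y\big(\ell(x\star y)-\ell(x)\big)=0.
\]
Let $Y$ be the set of simple roots occurring in reduced expressions of the $y$ with $p_y>0$. If $p_x>0$, then $x$ lies in the Weyl group of $L_Y$, and by the last identity it is shortened by every $s_\alpha$ with $\alpha\in Y$. So $x$ is the longest element of this group. It follows that $\Phi_C$ factors through $r_Y$. Hence $Y=\Pi$, and $\Phi_C$ is a vector state of some $\varpi=\varpi_{w_0}*\tau$.

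Being idempotent, $\Phi_C$ is also a vector state of $\varpi*\varpi$. By (R2), $\varpi_{w_0}*\varpi_\alpha\cong\varpi_{w_0}*m_\alpha$ for all $\alpha\in\Pi$. Apply this successively to the letters of a reduced expression $w_0=s_{\alpha_1}\cdots s_{\alpha_N}$, each time moving the toral factor to the right. The roots $s_{\alpha_N}\cdots s_{\alpha_{k+1}}\alpha_k$ run through the positive roots $\gamma_1,\dots,\gamma_N$, so
\[
\varpi*\varpi\cong\varpi_{w_0}*(m_{\gamma_1}*\cdots*m_{\gamma_N}*\tau')
\]
with $\tau'$ toral. The coroot circles generate $T$, so the convolution of their Haar measures is the Haar measure of $T$. Thus the representation in brackets is quasi-equivalent to $m_T$. By (R3), $\Phi_C$ is normal in the GNS representation of $\Phi_A$.

A normal functional is a norm limit of functionals $\Phi_A(a\,\cdot\,)$ with $a\in A$, each of which acts as zero on almost all $V_\lambda$. Since $\|\pi_\lambda(\omega)\|\leq\|\omega\|$, almost all of the projections $\pi_\lambda(\Phi_C)$ vanish. Hence $B$ is a finite-dimensional domain, and $B=\C$.
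\end{proof}

We return to general $G$.

\begin{Prop}\label{PropIdem}
Assume $S_A^2(B)=B$, and let $X$ be minimal with $\Phi_C\in\msU_X$. Then $r_X(B)$ is spanned by matrix coefficients of one-dimensional representations, and $B$ is of quotient type.
\end{Prop}

\begin{proof}
By Lemma \ref{LemLevi} we may replace $G$ by $L_X$, and so assume $X=\Pi$. Let $G'$ be the simply connected semisimple group with the root system of $G$. The representations with weights in the root lattice give a common Hopf $*$-subalgebra $A_0$ of $\mcO_q(G)$ and $\mcO_q(G')$. The coideals $\mcO_q(L_Y\backslash G)$ lie in $A_0$ and coincide with their counterparts for $G'$. By Lemmas \ref{LemLevi} and \ref{LemIdem}, applied to $B\cap A_0\subseteq\mcO_q(G')$, we get $B\cap A_0=\C$.

If $0\neq v\in\mcF_\lambda$, the fixed vector $Jv\otimes v$ is therefore invariant, and so is a multiple of $t_{\pi_\lambda}$. Comparing tensor ranks gives $\dim V_\lambda=1$. Matrix coefficients of one-dimensional representations are multiples of central grouplike elements of $A$. Thus $AB_+$ is a Hopf $*$-ideal.
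\end{proof}

Every idempotent state is of the form $\Phi_C$ for an $S_A^2$-invariant coideal \cite{FS09,FST13}, so we also obtain the following.

\begin{Cor}
Every idempotent state on $\mcO_q(G)$ is the Haar state of a quantum subgroup.
\end{Cor}

\subsection{The algebra of fixed vectors}

The universal $R$-matrix gives intertwiners $\widehat R:\Hsp\otimes\Hsp'\to\Hsp'\otimes\Hsp$ between admissible representations such that, for $\xi\in\Hsp[\mu]$ and $\xi'\in\Hsp'[\nu]$,
\begin{equation}\label{EqR}
\widehat R(\xi\otimes\xi')\in q^{(\mu,\nu)}\xi'\otimes\xi+\sum_{\gamma>0}\Hsp'[\nu+\gamma]\otimes\Hsp[\mu-\gamma].
\end{equation}
Here $\gamma$ runs over the non-zero sums of positive roots.

Let $p_{\lambda,\mu}:V_\lambda\otimes V_\mu\to V_{\lambda+\mu}$ be the intertwiner sending $\eta_\lambda\otimes\eta_\mu$ to $\eta_{\lambda+\mu}$. These maps make $\mcV=\bigoplus_{\lambda\in P^+}V_\lambda$ into an algebra. It is a domain, since $\xi\mapsto\pi_\lambda(\xi,\eta_\lambda)$ is an antilinear multiplicative embedding into $A$. By \eqref{EqGrad},
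\[
\mcF=\bigoplus_{\lambda,c}\mcF_\lambda^c
\]
is a subalgebra of $\mcV$, graded by the pairs $(\lambda,c)$.

\begin{Lem}\label{LemFG}
The algebra $\mcF$ is finitely generated.
\end{Lem}

\begin{proof}
We first recall why $\mcV$ is Noetherian, following \cite[Proposition I.8.17]{BG02}. Take weight bases of the $V_\lambda$, for $\lambda$ in a finite generating set of the monoid $P^+$. List their members as $u_1,\dots,u_m$, in such a way that the inner product of $\rho$ with the weight of $u_i$ is non-increasing in $i$. They generate $\mcV$. Since $p_{\mu,\lambda}\widehat R=q^{(\lambda,\mu)}p_{\lambda,\mu}$, equation \eqref{EqR} gives non-zero scalars $q_{ij}$ with
\[
u_iu_j-q_{ij}u_ju_i\in\mathrm{span}\{u_su_t\mid s<j,\ 1\leq t\leq m\},\qquad j<i.
\]
Filter $\mcV$ by giving $u_i$ degree $2^m-2^{m-i}$. The products on the right have smaller degree than $u_iu_j$. So the associated graded algebra is a quotient of a quantum polynomial ring, and $\mcV$ is Noetherian.

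We now apply Hilbert's argument from invariant theory. By \eqref{EqFix}, the projection $\Phi_C:\mcV\to\mcF$ is right $\mcF$-linear. Grade $\mcV$ by giving $V_\lambda$ degree $\sum_{\alpha\in\Pi}(\lambda,\alpha^\vee)$. The degree zero part $\mcF_{(0)}$ is a sum of one-dimensional $V_\lambda$ with $\lambda$ running over a subgroup of $P$, so it is finitely generated. The left ideal of $\mcV$ generated by the positive degree part of $\mcF$ is generated by finitely many homogeneous $v_1,\dots,v_n\in\mcF$ of positive degree. A homogeneous $v\in\mcF$ of positive degree can thus be written as
\[
v=\sum_k\xi_kv_k=\sum_k(\Phi_C\xi_k)v_k,
\]
with each $\xi_k$ homogeneous of smaller degree than $v$. By induction, $\mcF_{(0)}$ and the $v_k$ generate $\mcF$.
\end{proof}

Classically, the condition in the next lemma defines the cone over the orbit of the highest weight line, by a theorem of Kostant. For $q\neq1$ it is much more restrictive.

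\begin{Lem}\label{LemKostant}
If $0\neq v\in V_\lambda$ and $v\otimes v$ lies in the component $V_{2\lambda}$ of $V_\lambda\otimes V_\lambda$, then $v$ is a weight vector.
\end{Lem}

\begin{proof}
We have $\widehat R(v\otimes v)=q^{(\lambda,\lambda)}v\otimes v$. Among the weights at which $v$ has a non-zero component, let $\mu$ be maximal and $\nu$ minimal for the dominance order. By \eqref{EqR}, the component of $\widehat R(v\otimes v)$ in $V_\lambda[\nu]\otimes V_\lambda[\mu]$ is $q^{(\mu,\nu)}v_\nu\otimes v_\mu$. Thus $(\mu,\nu)=(\lambda,\lambda)$. As $\|\mu\|,\|\nu\|\leq\|\lambda\|$, this forces $\mu=\nu$. So every maximal weight of $v$ equals every minimal one, and $v$ has only one weight.
\end{proof}

\begin{Prop}\label{PropKempf}
If $B\cap\mcO_q(T\backslash G)=\C$, then $Q_B=\Phi_C$.
\end{Prop}

\begin{proof}
By \eqref{EqGrad} and Lemma \ref{LemFG}, the set $\Gamma=\{c\mid B^c\neq0\}$ is a finitely generated subgroup of $\R_{>0}$. Suppose that it is non-trivial, and choose a surjective homomorphism $d:\Gamma\to\Z$. Since $\mcF$ is a finitely generated graded domain,
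\[
\Sigma=\{(\lambda,d(c))\mid\mcF^c_\lambda\neq0\}
\]
is a finitely generated submonoid of $P\times\Z$. Hence the $\mu\in P\otimes\R$ for which $(\mu,1)$ lies in the convex cone generated by $\Sigma$ form a non-empty closed rational polyhedron. Let $\mu_0$ be its point of least norm. It is rational, being the orthogonal projection of the origin onto the affine hull of a face. So there is an integer $n\geq1$ with $(n\mu_0,n)\in\Sigma$. Put $\lambda=n\mu_0$, and take $0\neq v\in\mcF_\lambda^c$ with $d(c)=n$.

Suppose that an intertwiner $V_\lambda\otimes V_\lambda\to V_\nu$ does not annihilate $v\otimes v$. By \eqref{EqGrad} we then have $(\nu,2n)\in\Sigma$, so that
\[
\|\nu\|\geq2n\|\mu_0\|=2\|\lambda\|.
\]
But $\nu=\lambda+\mu$ for some weight $\mu$ of $V_\lambda$, and $\|\mu\|\leq\|\lambda\|$. Therefore $\nu=2\lambda$. By Lemma \ref{LemKostant}, $v$ is a weight vector.

Now $Jv\otimes v$ is a fixed vector of weight zero. By hypothesis it is invariant, and so is a multiple of $t_{\pi_\lambda}$. Thus $V_\lambda$ is one-dimensional and $Q$ acts trivially on it. This gives $c=1$, contradicting $d(c)=n\geq1$.
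\end{proof}

\begin{proof}[Proof (of Theorem \ref{TheoMain})]
The fixed vectors of the coideal $B_0=B\cap\mcO_q(T\backslash G)$ have weight zero, so $B_0$ is $S_A^2$-invariant. Take $X$ as in Proposition \ref{PropIdem} for $B_0$. A one-dimensional representation of weight zero is trivial, so $r_X(B_0)=\C$. By Lemma \ref{LemLevi}, the fixed vectors of $B_0$ are then exactly the $\msU_X$-invariant ones, that is, $B_0=\mcO_q(L_X\backslash G)$. This determines $X$, since $J\eta_\lambda\otimes\eta_\lambda$ is $\msU_X$-invariant if and only if $\lambda$ is orthogonal to $X$.

Lemma \ref{LemLevi} now applies to $B$ and gives $\msI\subseteq\msU_X$. Every admissible representation of $\msU_X$ embeds in one of $\msU$, and there every fixed vector of weight zero is $\msU_X$-invariant. So $r_X(B)\subseteq\mcO_q(L_X)$ satisfies the hypothesis of Proposition \ref{PropKempf}. The element $Q$ of $\mcO_q(L_X)$ is $K_{2\rho_X}$, and (1) follows. Corollary \ref{CorWeights}, applied to $r_X(B)$, gives (2).

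By \eqref{EqQB}, condition (3) of Proposition \ref{PropCrit} says that $gK_{2\rho_X}$ acts trivially on all fixed vectors. This proves (3). Finally, an invariant integral exists if and only if $S_A^2(B)=B$. Coideals of quotient type have this property, and the converse is Proposition \ref{PropIdem}.
\end{proof}

\section{Relatively invariant integrals for coamenable quantum groups}

Let $A$ again be an arbitrary CQG Hopf $*$-algebra. Its \emph{Kac quotient} $r:A\to A_{\Kac}$ is the quotient by the Hopf $*$-ideal generated by $(S_A^2-\id)(A)$. It describes the maximal quantum subgroup of Kac type \cite{Sol05,Tom07}. Every character of $A$ commutes with $Q$, and so factors through $r$.

For a self-dual admissible representation $\pi$, let $N_{\alpha\gamma}$ be the multiplicity of $\pi_\gamma$ in $\pi_\alpha\otimes\pi$. We use coamenability in the form of Banica's criterion: for every such $\pi$, the symmetric matrix $N$ has norm $\dim\pi$ as an operator on $\ell^2$ \cite{Ban99}, \cite[Section 2.7]{NT13}.

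\begin{Theorem}\label{TheoAmen}
Let $A$ be coamenable and let $B\subseteq A$ be any coideal. Then $\chi_B$ factors through $r(B)$. If $A_{\Kac}$ is commutative, then $\mcI$ has a relatively invariant integral.
\end{Theorem}

This gives a second proof of existence for $\mcO_q(G)$, whose Kac quotient is $\mcO(T)$ \cite{Tom07}, although it does not identify the integral. It also covers $SU_q(2)$ with $-1<q<0$ and, more generally, the non-Kac quantum groups of $SU(n)$ type classified in \cite{NY16}.

We will construct a state which factors through $r$ and vanishes on $B^c$ for all $c\neq1$. In each $\Hsp_\alpha$, choose an orthonormal basis with $Qe_i=Q_ie_i$, and put $u^\alpha_{ij}=\pi_\alpha(e_i,e_j)$. We omit $\alpha$ when it is fixed.

\begin{Lem}\label{LemOmega}
The state $\omega_\alpha(a)=(\dim\alpha)^{-1}\sum_{i,j}\Phi_A(u_{ij}au_{ij}^*)$ vanishes on $B^c$ for $c\neq1$.
\end{Lem}

\begin{proof}
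By \eqref{EqSig}, $\omega_\alpha(a)$ is a linear combination of the numbers $\Phi_A(az_j)$, where $z_j=\sum_iQ_i^{-1}u_{ij}^*u_{ij}$. The element $z_j$ is self-adjoint. It is a matrix coefficient of $\overline\pi_\alpha\otimes\pi_\alpha$ whose first argument is
\[
s=\sum_iJe_i\otimes Q^{-1}e_i=\widehat{Q^{-1}}.
\]
Let $a=\pi_\gamma(v,\eta)$ with $v\in\mcF^c_{\pi_\gamma}$. By \eqref{EqPW}, $\Phi_A(az_j^*)$ is a linear combination of numbers $\langle\iota v,s\rangle$, with $\iota$ an intertwiner from $\pi_\gamma$ to $\overline\pi_\alpha\otimes\pi_\alpha$. Writing $\iota v=\widehat y$, we get $\langle s,\iota v\rangle=\Tr(y)=0$ from Lemma \ref{LemInner}.
\end{proof}

For a finitely supported function $f\geq0$ on the irreducible classes with $\sum_\alpha f(\alpha)^2=1$, put
\[
d_\alpha=\frac{\dim_q\alpha}{\dim\alpha},\qquad x_\alpha=d_\alpha^{1/2}\sum_iQ_i^{1/2}u_{ii}^\alpha,\qquad x_f=\sum_\alpha f(\alpha)x_\alpha.
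\]
By \eqref{EqPW}, $\phi_f(a)=\Phi_A(x_fax_f^*)$ is a state on $A$.

\begin{Lem}\label{LemFolner}
If $A$ is coamenable, then $\varepsilon$ is a pointwise limit of states $\phi_f$.
\end{Lem}

\begin{proof}
Any finite subset of $A$ lies in the span of the matrix coefficients of one self-dual $\pi$. Let $\ch_\pi=\sum_i\pi(e_i,e_i)$. Since $\pi(\phi_f)$ is a contraction with trace $\phi_f(\ch_\pi)$, it suffices to bring this number arbitrarily close to $\dim\pi$.

For $N_{\alpha\gamma}\neq0$, let $P_{\alpha\gamma}$ be the projection onto the $\gamma$-isotypic component of $\Hsp_\alpha\otimes\Hsp_\pi$. Define a state on $\End(\Hsp_\pi)$ by $\E_{\alpha\gamma}(y)=\Tr(P_{\alpha\gamma}(1\otimes y))/(N_{\alpha\gamma}\dim\gamma)$. The element $x_\alpha\ch_\pi$ pairs with $\omega\in\msU$ to give $d_\alpha^{1/2}\Tr((Q^{1/2}\otimes1)(\pi_\alpha\otimes\pi)(\omega))$. So \eqref{EqPW} and the inequality $s\geq1+\log s$ yield
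\begin{align*}
\Phi_A(x_\alpha\ch_\pi x_\gamma^*)&=\frac{(d_\alpha d_\gamma)^{1/2}}{\dim_q\gamma}\Tr\big(P_{\alpha\gamma}(Q^{-1/2}\otimes Q^{-1/2})(Q^{1/2}\otimes1)\big)\\
&=N_{\alpha\gamma}(d_\alpha/d_\gamma)^{1/2}\,\E_{\alpha\gamma}(Q^{-1/2})\\
&\geq N_{\alpha\gamma}\Big(1+\tfrac12\log d_\alpha-\tfrac12\log d_\gamma-\tfrac12\E_{\alpha\gamma}(\log Q)\Big).
\end{align*}
Multiply by $f(\alpha)f(\gamma)$ and sum. As $N$ is symmetric, the terms with $\log d_\alpha$ and $\log d_\gamma$ cancel, leaving
\begin{equation}\label{EqLower}
\phi_f(\ch_\pi)\geq\langle f,Nf\rangle-\tfrac12\sum_{\alpha,\gamma}f(\alpha)f(\gamma)N_{\alpha\gamma}\E_{\alpha\gamma}(\log Q).
\end{equation}
Put $k(\alpha,\gamma)=f(\alpha)(N_{\alpha\gamma}\dim\gamma/\dim\alpha)^{1/2}$ and $k'(\alpha,\gamma)=k(\gamma,\alpha)$. Then
\[
(kk')(\alpha,\gamma)=f(\alpha)f(\gamma)N_{\alpha\gamma},\qquad\|k\|_2^2=\dim\pi,\qquad\|k-k'\|_2^2=2\big(\dim\pi-\langle f,Nf\rangle\big).
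\]
Moreover, $\sum_{\alpha,\gamma}k(\alpha,\gamma)^2\E_{\alpha\gamma}(\log Q)=\Tr\pi(\log Q)=0$ by self-duality. So the sum in \eqref{EqLower} has absolute value at most $\|\pi(\log Q)\|\,\|k\|_2\|k-k'\|_2$. Since $N$ has non-negative entries and norm $\dim\pi$, we can choose $f$ with $\langle f,Nf\rangle$ arbitrarily close to $\dim\pi$. This proves the lemma.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{TheoAmen})]
Consider the states $\Omega_f(y)=(\Phi_A\otimes\Phi_A)(\Delta(x_f)y\Delta(x_f)^*)$ on $A\otimes A$. Invariance of $\Phi_A$, and \eqref{EqPW} applied in the second leg, give
\[
\Omega_f\circ\Delta=\phi_f,\qquad\Omega_f(a\otimes1)=\sum_\alpha f(\alpha)^2\omega_\alpha(a).
\]
The states on $A\otimes A$ form a compact set for pointwise convergence. So the two lemmas provide a state $\Omega$ such that $\Omega\circ\Delta=\varepsilon$ and such that $\omega=\Omega(\,\cdot\otimes1)$ vanishes on $B^c$ for $c\neq1$.

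We claim that $\omega$ factors through $r$. The GNS vector $\zeta$ of $\Omega$ satisfies $\Delta(a)\zeta=\varepsilon(a)\zeta$, and hence
\begin{equation}\label{EqZeta}
(1\otimes a)\zeta=(S_A(a_{(1)})\otimes1)\Delta(a_{(2)})\zeta=(S_A(a)\otimes1)\zeta.
\end{equation}
Fix $\alpha$, and put $s_{ij}=Q_j/Q_i$ and $p_{ij}=\|(1\otimes u_{ij}^*)\zeta\|^2$. As $S_A(u_{ij}^*)=s_{ij}^{-1}u_{ji}$, we have $\|(u_{ji}\otimes1)\zeta\|^2=s_{ij}^2p_{ij}$. The relations
\[
\sum_ju_{ij}u_{ij}^*=1,\qquad\sum_is_{ij}u_{ij}u_{ij}^*=1,\qquad\sum_ju_{ji}^*u_{ji}=1
\]
show that $\sum_{i,j}p_{ij}$, $\sum_{i,j}s_{ij}p_{ij}$ and $\sum_{i,j}s_{ij}^2p_{ij}$ all equal $\dim\alpha$. Thus $\sum_{i,j}(s_{ij}-1)^2p_{ij}=0$, and $(u_{ji}\otimes1)\zeta=0$ whenever $Q_i\neq Q_j$. These elements $u^\alpha_{ji}$ span $(S_A^2-\id)(A)$. For $n$ in this space and $a\in A$, equation \eqref{EqZeta} gives
\[
(na\otimes1)\zeta=(1\otimes S_A^{-1}(a))(n\otimes1)\zeta=0,
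\]
which proves the claim.

Let $\Phi_{\Kac}$ be the invariant state of $A_{\Kac}$. By the claim, $\Phi_{\Kac}\circ r=(\omega\otimes\Phi_{\Kac}\circ r)\Delta$. Since $\Delta(B^c)\subseteq B^c\otimes A$, this state vanishes on $B^c$ for $c\neq1$. So the spaces $r(B^c)$ are mutually orthogonal for the faithful state $\Phi_{\Kac}$, and $r(B)=\bigoplus_cr(B^c)$. As $\chi_B=c\,\varepsilon$ on $B^c$, it follows that $\chi_B$ factors through $r(B)$.

Suppose now that $A_{\Kac}=\mcO(K)$ for a compact group $K$. Then $r(B)=\mcO(H\backslash K)$ for a closed subgroup $H$. Multiplication by $c^{it}$ on $r(B^c)$ defines a continuous one-parameter group of $*$-automorphisms commuting with right translations. It is therefore left translation by a one-parameter subgroup of $N_K(H)/H$. One-parameter subgroups lift along quotient maps of compact groups \cite[Chapter 9]{HM06}. So there is a continuous one-parameter subgroup $(k_t)$ of $K$ with $r(b)(k_t)=c^{it}\varepsilon(b)$ for $b\in B^c$. Inside $\msU$ we can write $k_t=h^{it}$ with $h$ positive and grouplike. Analytic continuation to $t=-i$ shows that $h$ extends $\chi_B$, and Proposition \ref{PropCrit} applies.
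\end{proof}

\section{Examples and counterexamples}

We first show that all the characters $K_{-2\rho_X}$ in Theorem \ref{TheoMain} are needed. For $X\subseteq\Pi$, the skew-adjoint elements $E_\alpha-F_\alpha K_\alpha$ with $\alpha\in X$ generate a left coideal $*$-subalgebra of $U_q(\mathfrak g)$. The vectors which they annihilate are the fixed vectors of a coideal $B_X\subseteq\mcO_q(G)$. This is the coideal induced from the split quantum symmetric pair of $L_X$.

\begin{Prop}\label{PropSharp}
The stabilizer coideal of $B_X$ has a $g$-invariant integral if and only if $g=K_{-2\rho_X}$.
\end{Prop}

\begin{proof}
A vector of weight zero is annihilated by $E_\alpha-F_\alpha K_\alpha$ if and only if it is annihilated by $E_\alpha$ and $F_\alpha$. So $X$ is the set attached to $B_X$ by Theorem \ref{TheoMain}, and $g=K_{-2\rho_X}$ occurs.

Let $\lambda\in P^+$. By Letzter's classification of spherical modules \cite[Section 3]{Let03}, the irreducible $\msU_X$-module of highest weight $2\lambda$ contains a non-zero fixed vector. (That result concerns an indeterminate $q$, but the dimension of a kernel cannot drop under specialization.) A component of maximal weight of this vector is annihilated by all $E_\alpha$ with $\alpha\in X$, so it has weight $2\lambda$. Thus $2P^+\subseteq P_{B_X}$. The character of an integral is positive \cite[Lemma 1.10]{DCDz24}, and a positive character is determined by its values on $2P^+$. Now apply Theorem \ref{TheoMain}(3).
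\end{proof}

Next, let $A_1=\mcO_q(SU(2))$. Let $A=(A_1\otimes A_1)\rtimes\Z/2\Z$ be obtained by adjoining a self-adjoint grouplike unitary $s$ with $s(a\otimes b)s=b\otimes a$. This is a CQG Hopf $*$-algebra. It is coamenable, since the counit is bounded on the C$^*$-algebraic crossed product. Its Kac quotient is the group algebra of the virtually abelian group $\Z^2\rtimes\Z/2\Z$. Let $B_1\subseteq A_1$ be a coideal which is not stable under the antipode squared. By Proposition \ref{PropSharp}, the Podle\'s sphere $B_\Pi$ is an example.

\begin{Theorem}\label{TheoCounter}
The stabilizer coideal of $B=A_1\otimes B_1\subseteq A$ has no non-zero relatively invariant functional.
\end{Theorem}

\begin{proof}
Otherwise, Proposition \ref{PropCrit} gives a character $h$ of $A$ with $h\Phi_C=\Phi_CQ\Phi_C$. In a comodule of $A_1\otimes1$ all vectors are fixed, so $h$ agrees with $Q$ on $A_1\otimes1$. Both characters are invariant under conjugation by $s$, so they also agree on $1\otimes A_1$. But then $Q$ preserves the fixed vectors of $B_1$, contrary to the choice of $B_1$.
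\end{proof}

So commutativity of $A_{\Kac}$ cannot be omitted from the second statement of Theorem \ref{TheoAmen}. Our last example shows that coamenability cannot be omitted from the first.

\begin{Prop}
Let $A=\mcO(U_F^+)$ be a free unitary quantum group for which $Q$ has at least three distinct eigenvalues in the fundamental representation $u$. Then there is a coideal $B$ for which $\chi_B$ does not factor through $r(B)$. Its stabilizer coideal has no non-zero relatively invariant functional.
\end{Prop}

\begin{proof}
Take unit eigenvectors $e_1,e_2,e_3$ with eigenvalues $Q_1<Q_2<Q_3$. The function $c\mapsto\sum_{i=1}^3(Q_i-c)^{-1}$ has zeros $c_1\in(Q_1,Q_2)$ and $c_2\in(Q_2,Q_3)$. Put
\[
v_k=\sum_{i=1}^3\frac{Q_1-c_k}{Q_i-c_k}\,e_i,\qquad V=\C v_1+\C v_2.
\]
Let $B$ be the unital $*$-algebra generated by the $u(v,\eta)$ with $v\in V$. It is a coideal. The space $\mcF_u$ is spanned by the images, under intertwiners into $u$, of tensor products of vectors from $V$ and $JV$. By \cite{Ban97}, these intertwiners are spanned by non-crossing pairings with one through-string. Such a pairing sends an elementary tensor to a multiple of one of its factors in $\Hsp_u$. Hence $\mcF_u=V$.

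The vector $(Q-c_k)v_k$ is a multiple of $e_1+e_2+e_3$, which is orthogonal to $V$. So $Q_Bv_k=c_kv_k$, and $b_k=u(v_k,e_1)$ satisfies $\chi_B(b_k)=c_k$. On the other hand, \eqref{EqSig} gives $r(u(e_i,e_1))=0$ for $i=2,3$, so $r(b_1)=r(b_2)$. Thus $\chi_B$ does not factor through $r(B)$, and in particular it does not extend to a character of $A$.
\end{proof}

\end{document}
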